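\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Cat}{Cat}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\tA}{\mathsf{A}}
\newcommand{\tB}{\mathsf{B}}
\newcommand{\tF}{\mathsf{F}}

\begin{document}

\title{Canon permutations avoiding 123}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \emph{canon permutation} is an arrangement of $\{1^k,\dots,n^k\}$ in which the
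first copies of the letters, the second copies, and so on, all appear in the same
order. The case $k=2$ gives the nonnesting permutations, and Cowan recently counted
those that avoid $123$. We count the $123$-avoiding canon permutations for every
$k$. The generating function is always algebraic, and is given by a matrix formula
that reduces to Cowan's when $k=2$. The asymptotic behaviour changes just beyond
that case: for every $k\ge3$ the factor $n^{-3/2}$ disappears, and the count is
asymptotic to $\gamma_k\mu_k^n$. We also prove that $\mu_k\sim k2^k/\pi$ as
$k\to\infty$. The enumeration combines a generating tree for lattice words, the
kernel method, and a quadratic matrix equation.
\end{abstract}

\maketitle

\section{Introduction}

A word containing each of $1,\dots,n$ exactly $k$ times is a \emph{canon
permutation} if there is a $\sigma\in S_n$, its \emph{underlying permutation}, such
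that the $t$th copies of the letters spell $\sigma$ for every $t\le k$. Let
$c_{n,k}$ count the canon permutations that avoid $123$, that is, have no strictly
increasing subsequence of length three. Put $c_{0,k}=1$ and
$C_k(z)=\sum_{n\ge0}c_{n,k}z^n$.

Elizalde \cite{E} introduced canon permutations as the extension to higher
multiplicity of the nonnesting permutations, which are the case $k=2$. Elizalde and
Luo \cite{EL} asked for the number of nonnesting permutations avoiding one pattern
in $S_3$. Archer and Laudone \cite{AL} answered this for $132$. Cowan \cite{Co}
answered it for $123$, by finding $C_2$ and showing that $c_{n,2}$ is asymptotic to
a constant times $6^nn^{-3/2}$. For general $k$, Laudone \cite{La} enumerated
several classes defined by patterns with repeated letters, and Shankar \cite{Sh}
determined $c_{3,k}$. We know of no earlier determination of $C_k$, or of its
radius of convergence, for any $k\ge3$. If the canon condition is dropped, the
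generating function is algebraic by Shar and Zeilberger \cite{SZ}, and the count is
asymptotic to a constant times $((k+1)2^k)^nn^{-3/2}$; see Chapuy \cite{Ch}.

Our formula involves four $k\times k$ matrices. A \emph{label} is a pair of
integers $(L,r)$ with $1\le r<k$ and $L\ge r$, or the pair $(k,k)$. Let $\G(L,r)$
be the set of integer sequences
\[
0=g_1\le g_2\le\dots\le g_k\le L\qquad\text{with } g_t<t \text{ for all } t\le r.
\]
If $g$ has exactly $q$ zeros, put $\langle g\rangle=(q+g_{q+1},q)$ when $q<k$, and
$\langle g\rangle=(k,k)$ when $q=k$. Consider the succession rule
\begin{equation}\label{eq:rule}
(L,r)\longrightarrow\langle g\rangle\qquad\bigl(g\in\G(L,r)\bigr).
\end{equation}
Define $W=W(z)$ by letting $[z^m]W_{rq}$ be the number of descendants of $(r,r)$ at
depth $m\ge0$ whose second coordinate is $q$. Put
\begin{equation}\label{eq:ME}
M_{rq}=\binom{k+r-q-1}{r-1}-\binom{k+r-q-1}{k},\qquad E_{rq}=[q=k],
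\end{equation}
and let $Y=Y(z)$ be the unique matrix of formal power series with
\begin{equation}\label{eq:Y}
Y=z\,(M+EY+YE+YMY).
\end{equation}
Write $\ee$ for the row vector $(0,\dots,0,1)$ and $\one$ for the column of ones.

\begin{theorem}\label{thm:main}
For every $k\ge1$,
\[
C_k(z)=1+z\,\ee\,W\bigl(I-Y(W-I)\bigr)^{-1}(I+Y)\,\one .
\]
The entries of $W$ lie in the field $\FF$ generated over $\Q(z)$ by the Puiseux
series with constant term $1$ that solve one of the equations $(v-1)^j=zv^k$,
$1\le j<k$. The series $C_k$ is algebraic over $\Q(z)$.
\end{theorem}

The proof computes $W$ from these roots by interpolation and one matrix inversion.
The first new case is
\[
C_3(z)=1+z+10z^2+85z^3+887z^4+8917z^5+\cdots .
\]
For $k=2$ the matrices can be replaced by scalars, and we recover the main theorem
of \cite{Co}.

\begin{corollary}[Cowan]\label{cor:two}
If $V=1+zV^2$ and $U=1+3z+zU^2$ in $\Q[[z]]$, then
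$C_2=1+z(1+U)/\bigl(2-z(1+U)(1+V)\bigr)$.
\end{corollary}

Let $\lambda_k$ be the Perron eigenvalue of $M+E$, so that $\lambda_1=2$,
$\lambda_2=3$ and $\lambda_3=(5+\sqrt{33})/2$. For $k=1$ and $k=2$, the number
$c_{n,k}$ is asymptotic to a constant times $(2\lambda_k)^nn^{-3/2}$. These are the
only two multiplicities with that behaviour.

\begin{theorem}\label{thm:asy}
For every $k\ge3$ there are constants $\gamma_k>0$ and $\mu_k>\nu_k>0$ such that
\[
c_{n,k}=\gamma_k\mu_k^n+O(\nu_k^n)\qquad(n\to\infty).
\]
Moreover $\mu_k>2\lambda_k$, and $1/\mu_k$ is the unique positive number at which
$W$ and $Y$ converge and $Y(W-I)$ has spectral radius $1$.
\end{theorem}

\begin{theorem}\label{thm:pi}
As $k\to\infty$, we have $\mu_k\sim k2^k/\pi$.
\end{theorem}

Thus the canon condition lowers the growth rate $(k+1)2^k$ by a factor that tends
to $\pi$. Monotone patterns of length four or more are not covered by our argument.

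As in \cite{Co}, we insert the largest letter, record the longest monotone end of
the word, and use the kernel method (see \cite{BBDFGG} for the general technique).
The difference is that we first separate the underlying permutation from the
positions of the copies, and build a generating tree for the positions only.
Section~\ref{sec:prelim} makes this separation and Section~\ref{sec:tree} builds
the tree. Sections~\ref{sec:eqs} and~\ref{sec:kernel} prove
Theorem~\ref{thm:main}, Section~\ref{sec:asy} proves Theorems~\ref{thm:asy}
and~\ref{thm:pi}, and Section~\ref{sec:verif} lists some checks.

\section{Preliminaries}\label{sec:prelim}

Complementation preserves canon permutations and exchanges $123$ with $321$. From
now on we count those avoiding $321$.

A \emph{lattice word} is a canon permutation whose underlying permutation is the
identity. Every canon permutation has the form $\sigma(u)$ for a unique permutation
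$\sigma$ and lattice word $u$, where each letter $s$ of $u$ is replaced by
$\sigma_s$; this is the usual encoding \cite{E,La,Sh}. Write $s\ll t$ if all copies
of $s$ in $u$ precede all copies of $t$. If $s\ll t$, then $s'\ll t'$ whenever
$s'\le s$ and $t'\ge t$.

Let $\sigma$ avoid $321$. The index $s$ has \emph{type} $\tA$, $\tB$ or $\tF$
according as $\sigma_s>s$, $\sigma_s<s$ or $\sigma_s=s$. We use the following
standard facts. An entry of type $\tA$ has a smaller entry to its right and no
larger entry to its left. The reverse holds for type $\tB$, and an entry of type
$\tF$ has neither. Hence $\sigma$ is uniquely a direct sum of fixed points and
\emph{blocks}, a block being a sum-indecomposable $321$-avoiding permutation of
size at least $2$. The type word of a block starts with $\tA$, ends with $\tB$, and
contains no $\tF$.

\begin{lemma}\label{lem:local}
The word $\sigma(u)$ avoids $321$ if and only if $\sigma$ and $u$ both avoid $321$
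and
\begin{enumerate}
\item[(a)] $s\ll s+1$ whenever $s$ and $s+1$ both have type $\tA$ or both have type
$\tB$;
\item[(b)] $s-1\ll s+1$ whenever $1<s<n$ and $s$ does not have type $\tF$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\sigma$ is a subword of $\sigma(u)$, we may assume it avoids $321$. Call $s$
\emph{safe} if no copy of $\sigma_s$ is the middle letter of a $321$ in
$\sigma(u)$.

If $s$ has type $\tA$, every copy of $\sigma_s$ is followed by a smaller letter.
The first index carrying a larger letter is the next index $s^+$ not of type $\tB$.
So $s$ is safe exactly when $s\ll s^+$, a vacuous condition if $s^+$ does not
exist. Dually, an index $s$ of type $\tB$ is safe exactly when $s^-\ll s$, where
$s^-$ is the last earlier index not of type $\tA$.

Suppose all indices of types $\tA$ and $\tB$ are safe. Then (a) holds. Let $s$ have
type $\tB$, with $s<n$. If $s-1$ or $s+1$ has type $\tB$, then (a) gives
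$s-1\ll s+1$. Otherwise $s-1$ has type $\tA$ and $(s-1)^+=s+1$, with the same
conclusion. Type $\tA$ is dual, so (b) holds.

Conversely, assume (a) and (b), and let $s$ have type $\tA$. If $s+1$ has type
$\tA$, then $s$ is safe by (a). Otherwise $s+1$ has type $\tB$, so $s^+\ge s+2$,
and $s$ is safe by (b) applied at $s+1$. Type $\tB$ is again dual.

Finally, an index of type $\tF$ is safe exactly when it is not the middle letter of
a $321$ in $u$. By (b), no other index can be such a middle letter.
\end{proof}

The next identity is a form of the known correspondence between pairs of
noncrossing paths and binary trees with a given canopy; see \cite{PV}.

\begin{lemma}\label{lem:blocks}
Let $\beta$ be the sum, over all blocks, of their type words, as a series in the
noncommuting variables $\tA,\tB$. Then $\beta=(\tA+\beta)(\tB+\beta)$.
\end{lemma}

\begin{proof}
For a block of size $n$, put $h_s=\#\{i\le s:\sigma_i>s\}$. Then $h_0=h_n=0$, the
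other $h_s$ are positive, and $h_s-h_{s-1}=[\sigma_s>s]-[\sigma^{-1}(s)<s]$. So $h$
is a Motzkin path whose up steps have type $\tA$, whose down steps have type $\tB$,
and whose level steps have either type.

Conversely, such a marked path prescribes the positions and the values of the
entries of type $\tA$. Match these in increasing order, and do the same with the
remaining positions and values. The result avoids $321$. Positivity of $h$ makes
each value exceed its position in the first matching, and fall below it in the
second. We therefore obtain the unique block with the given marked path.

Hence $\beta=\tA N\tB$, where $N$ counts marked paths that may touch the axis:
\[
N=1+(\tA+\tB+\tA N\tB)N=(1+\tA N)(1+\tB N).
\]
Since $N(1+\tB N)^{-1}=(1+N\tB)^{-1}N$, this gives $N=(1+N\tB)(1+\tA N)$. Multiply
by $\tA$ on the left and by $\tB$ on the right.
\end{proof}

\section{A generating tree}\label{sec:tree}

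\subsection{The succession rule}

Let $u$ be a $321$-avoiding lattice word on $\{1,\dots,n\}$, $n\ge1$. It ends with
a maximal run $n^r$, where $r\ge1$. Let $L$ be the length of its longest weakly
increasing suffix. Give $u$ the label $(L,r)$ if $r<k$, and $(k,k)$ if $r=k$. The
\emph{children} of $u$ are the $321$-avoiding lattice words obtained by inserting
$k$ copies of $n+1$. We describe an insertion by letting $g_t$ be the number of
letters of $u$ to the right of the $t$th last new copy.

\begin{lemma}\label{lem:tree}
If $u$ has label $(L,r)$, its children correspond to the sequences $g\in\G(L,r)$,
and the child given by $g$ has label $\langle g\rangle$. In that child, $n\ll n+1$
if and only if $g=0$. For $n\ge2$, we have $n-1\ll n+1$ if and only if
$g\in\G(r,r)$.
\end{lemma}

\begin{proof}
The new word avoids $321$ exactly when all new copies are inserted within, or just
before, the longest weakly increasing suffix of $u$. It is a lattice word exactly
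when, for each $t$, the $t$th last new copy follows the $t$th last copy of $n$. For
$t\le r$ this says $g_t<t$. For $t>r$ it is automatic, since that copy of $n$ lies
before the suffix. If $r=k$ then $g_k<k$, so replacing the length of the suffix by
$k$ changes nothing. This proves that the children correspond to $\G(L,r)$.

If $g$ has $q$ zeros, the child ends in exactly $q$ copies of $n+1$. When $q<k$,
these are preceded by $g_{q+1}$ weakly increasing old letters, and then by another
$n+1$. So the label is $\langle g\rangle$. The last two claims hold because $u$
ends in $n$ and, for $n\ge2$, the letter just before the run $n^r$ is $n-1$.
\end{proof}

\subsection{The matrix \texorpdfstring{$M$}{M}}

Call a path with unit north and east steps \emph{subdiagonal} if it stays in the
region $y\le x$.

\begin{lemma}\label{lem:M}
We have $[z]W=M$, and $M_{rq}$ counts the subdiagonal paths from $(q,1)$ to
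$(k,r)$. The entries of $M$ are positive and weakly increase down each column. For
$k\ge3$, the first two columns are equal, the last two rows are equal, and
\[
M_{1q}=1,\qquad M_{2q}=k+1-\max(q,2),\qquad M_{kq}\le 2M_{k-2,q}.
\]
\end{lemma}

\begin{proof}
A sequence $g\in\G(r,r)$ with $q$ zeros satisfies $g_t<t$ for all $t$. Reading
$g_{q+1},\dots,g_k$ as the heights of the east steps gives the bijection with
paths, and the reflection principle gives \eqref{eq:ME}. All remaining claims but
the last are immediate from the paths. For the last, $M_{kq}=M_{k-1,q}$, and a path
to $(k,k-1)$ either passes through $(k,k-2)$ or does so after its last two steps
are exchanged.
\end{proof}

\section{Functional equations}\label{sec:eqs}

\begin{proposition}\label{prop:formula}
We have
\begin{equation}\label{eq:sum}
C_k=1+z\,\ee\,W\Bigl(I+\sum_{p\ge0}\bigl(Y(W-I)\bigr)^pYW\Bigr)\one .
\end{equation}
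For $x>0$, the series $C_k(x)$ converges if and only if $W(x)$ and $Y(x)$ converge
and $Y(x)(W(x)-I)$ has spectral radius less than $1$.
\end{proposition}

\begin{proof}
Fix a nonempty $321$-avoiding $\sigma$. Build $u$ one letter at a time, starting
from $1^k$, which has label $(k,k)$. Give weight $z$ to the first letter and to
each step. By Lemmas~\ref{lem:local} and~\ref{lem:tree}, the step from $s$ to
$s+1$, taken at label $(L,r)$, may use
\begin{itemize}
\item any $g\in\G(L,r)$, if $s$ has type $\tF$;
\item only $g=0$, if $s$ and $s+1$ both have type $\tA$ or both have type $\tB$;
\item any $g\in\G(r,r)$, in the remaining cases.
\end{itemize}
At an index not of type $\tF$, therefore, only $r$ matters.

A step inside a block has transfer matrix $zE$ if the type is repeated and $zM$ if
it changes. Sum the products of these matrices over all blocks. Since type words of
blocks start with $\tA$ and end with $\tB$, the four terms $\tA\tB$, $\tA\beta$,
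$\beta\tB$, $\beta\beta$ of Lemma~\ref{lem:blocks} become the four terms of
\eqref{eq:Y}. So the sum is $Y$.

The remaining steps form stretches. Each runs from index $1$ or the end of a block,
through fixed points, to index $n$ or the start of a block. The first step of a
stretch is taken as if from a label $(r,r)$, and the later ones follow
\eqref{eq:rule}. A stretch between two blocks has at least one step, so it
contributes $W-I$. A stretch at either end may be empty, so it contributes $W$.
Summing over the number of blocks gives \eqref{eq:sum}.

The convergence criterion follows, because all coefficients are nonnegative and
both $Y(x)$ and $W(x)-I$ dominate the positive matrix $xM$.
\end{proof}

The identity
\[
I+\bigl(I-Y(W-I)\bigr)^{-1}YW=\bigl(I-Y(W-I)\bigr)^{-1}(I+Y)
\]
turns \eqref{eq:sum} into the formula of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:two}]
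For $k=2$ we have $M\one=2\cdot\one$ and $E\one=\one$. Hence $Y\one=y\one$ with
$y=2z(1+y+y^2)$, which means $1+2y=U$. Every lattice word is now a union of two
increasing subwords, so it avoids $321$. As $\G(1,1)=\G(2,2)$, we get
$W\one=\sum_m\Cat(m+1)z^m\one=V^2\one$, where $\Cat(m)$ is the $m$th Catalan
number. Using $V^2-1=zV^2(1+V)$,
\[
C_2-1=\frac{zV^2(1+y)}{1-y(V^2-1)}=\frac{z(1+y)}{1-z(1+y)(1+V)}.
\]
Now substitute $1+y=(1+U)/2$.
\end{proof}

\begin{remark}
Cowan \cite[\S5]{Co} asks for a combinatorial explanation of $U$, $V$ and the
growth rate $6$. In the $321$-avoiding version, $V$ counts the words whose
underlying permutation is the identity, and $z(U-1)/2$ counts those whose
underlying permutation is a block. Inside a block, a letter can be inserted in one
way if it repeats the type and in two ways if it changes the type. Each type then
allows two Motzkin steps. This accounts for $6=2(1+2)$.
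\end{remark}

\section{The kernel method}\label{sec:kernel}

\begin{proposition}\label{prop:W}
The entries of $W$ lie in $\FF$ and are meromorphic in $|z|<2^{-k}$.
\end{proposition}

\begin{proof}
Call a step $(L,r)\to(L',q)$ of \eqref{eq:rule} \emph{rising} if $r\le q<k$, and
\emph{falling} otherwise. If $q<r$ then $g_{q+1}\le q$. So every falling step ends
in the finite set
\[
\Omega=\{(L,q):1\le q<k,\ q\le L\le2q\}\cup\{(k,k)\}.
\]
For fixed $r$, the number of falling steps from $(L,r)$ to a given label is a
polynomial in $L$. Indeed, there is one step with $q=k$. For $q<r$, the entries
$g_1,\dots,g_r$ determine the new label and do not depend on $L$, and they can be
completed in $\binom{L-g_r+k-r}{k-r}$ ways.

For $\kappa,\kappa'\in\Omega$, let $S_{\kappa q}$ count by length the possibly
empty paths of rising steps from $\kappa$ to a label with second coordinate $q$.
Let $R_{\kappa\kappa'}$ count the rising paths from $\kappa$ followed by one
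falling step to $\kappa'$. Cutting after each falling step gives
\begin{equation}\label{eq:WRS}
W_{rq}=\bigl((I-R)^{-1}S\bigr)_{(r,r),\,q}.
\end{equation}
Since $R(0)=0$, it suffices to show that the entries of $R$ and $S$ lie in $\FF$
and converge for $|z|<2^{-k}$. This is clear for $\kappa=(k,k)$, from which no step
rises.

\emph{The kernel equations.} Let $r\le q<k$ and $j=k-q$. There are
$\binom{L-s+j-1}{j-1}$ rising steps from $(L,r)$ to $(q+s,q)$, for each
$1\le s\le L$. Define a linear operator by
\[
T_qv^L=\sum_{s=1}^L\binom{L-s+j-1}{j-1}v^{q+s}.
\]
Expansion at $v=\infty$ shows that $v^{-q-1}T_qv^L$ is the polynomial part of
$v^{L+j-1}/(v-1)^j$. Consequently, for every polynomial $G$,
\[
(v-1)^jT_qG=v^kG-v^{q+1}P\qquad\text{for some polynomial $P$ of degree less than $j$.}
\]

Fix $\kappa=(L_0,r)\in\Omega$ with $r<k$, and put $G_{r-1}=v^{L_0}$. For
$r\le q<k$, let $G_q\in\Q[v][[z]]$ count the rising paths from $\kappa$ whose last
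label has second coordinate at most $q$. Here $z$ marks the length and $v$ marks
the first coordinate of that label. Then $G_q=G_{q-1}+zT_qG_q$. Writing
$K_j(v)=(v-1)^j-zv^k$, we obtain
\begin{equation}\label{eq:kernel}
K_j(v)\,G_q(v)=(v-1)^jG_{q-1}(v)-zv^{q+1}P_q(v),\qquad \deg_vP_q<j.
\end{equation}

\emph{Solving them.} The kernel $K_j$ has $j$ distinct roots $v_1,\dots,v_j$ with
constant term $1$, namely $1+\varepsilon z^{1/j}+\cdots$ with $\varepsilon^j=1$.
They may be substituted in \eqref{eq:kernel}, since each coefficient of $z^m$ is a
polynomial in $v$. This gives
\[
P_q(v_i)=v_i^{\,j-1}G_{q-1}(v_i)\qquad(1\le i\le j),
\]
which determines $P_q$ by Lagrange interpolation. For $j'>j$ we have
$K_{j'}(v_i)=(v_i-1)^{j'}-(v_i-1)^j\ne0$. Induction on $q$ therefore shows that
$K_jK_{j+1}\cdots K_{k-r}\,G_q\in\FF[v]$. As $K_{j'}(1)=-z\ne0$, all derivatives of
$G_q$ at $v=1$ lie in $\FF$. The entries of $R$ and $S$ in row $\kappa$ are
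$\Q[z]$-linear combinations of such derivatives, because the falling multiplicities
are polynomials in $L$.

\emph{Convergence.} Since $\sum_{i\ge0}\binom{i+j-1}{j-1}2^{-i}=2^j$, the value of
$T_qv^L$ at $v=2$ is at most $2^k2^L$. A rising path of length $m$ has at most
$(m+1)^k$ possible sequences of second coordinates. Hence
$[z^m]G_q(2)\le2^{L_0}(m+1)^k2^{km}$. Every polynomial in $L$ is $O(2^L)$, so $R$
and $S$ converge for $|z|<2^{-k}$.
\end{proof}

Equation \eqref{eq:Y} is a proper polynomial system for the entries of $Y$, so they
are algebraic \cite[\S6.6]{St}. Together with Propositions~\ref{prop:formula}
and~\ref{prop:W}, this completes the proof of Theorem~\ref{thm:main}.

\section{Asymptotics}\label{sec:asy}

Let $k\ge3$, $\lambda=\lambda_k$ and $z_0=1/(2\lambda)$. Let $\zeta$ and $\xi$ be
positive left and right Perron vectors of $M+E$, with $\xi_k=1$. Inequalities
between vectors are entrywise. Lemma~\ref{lem:M} gives
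\begin{equation}\label{eq:xi}
\xi_1\le\dots\le\xi_{k-1}=\xi_k=1,\qquad \xi_{k-2}\ge\tfrac12 .
\end{equation}

\subsection{The blocks}

The first lemma is an instance of a standard phenomenon for nonsymmetric Riccati
equations (compare \cite{Gu}). We give a direct proof.

\begin{lemma}\label{lem:crit}
The matrix $Y$ has radius of convergence $z_0$. It converges at $z_0$, and
$Y(z_0)\xi=\xi$.
\end{lemma}

\begin{proof}
The iterates $Y_0=0$, $Y_{i+1}=z_0(M+EY_i+Y_iE+Y_iMY_i)$ increase to $Y(z_0)$. If
$Y_i\xi\le\xi$, then $Y_{i+1}\xi\le z_0(I+Y_i)(M+E)\xi\le\xi$. So $Y=Y(z_0)$ is
finite and $\eta=\xi-Y\xi\ge0$. In the same way $\zeta Y\le\zeta$.

Applying \eqref{eq:Y} to $\xi$ gives $\lambda\eta=(E+YM)\eta$. Multiplying by
$\zeta$ yields $(\zeta-\zeta Y)M\eta=0$. If $\eta\ne0$, then $M\eta$ is positive,
so $\zeta Y=\zeta$ and $\zeta\eta=0$, which is impossible. Thus $Y\xi=\xi$. Now
$(\zeta-\zeta Y)\xi=0$, so $\zeta Y=\zeta$ as well.

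If $Y$ converged beyond $z_0$, differentiating \eqref{eq:Y} at $z_0$ would give
$\zeta Y'\xi=\zeta\xi/z_0+2\lambda z_0\,\zeta Y'\xi$. This says $\zeta\xi=0$, a
contradiction.
\end{proof}

\begin{lemma}\label{lem:lambda}
We have $2\lambda\ge2^k$.
\end{lemma}

\begin{proof}
The number $\ee M^{2m-1}\one$ counts the lattice words on $2m$ letters with
$s-1\ll s+1$ for all $1<s<2m$. Replace odd letters by up steps and even letters by
down steps. The lattice condition says that the $t$th down step comes after the
$t$th up step and before the $(t+k)$th. So these words correspond to the Dyck paths
of length $2km$ and height at most $k$. Hence $M$ has spectral radius
$(2\cos\frac{\pi}{k+2})^k$, and $\lambda$ is at least this large. As
$-x^{-2}\log\cos x$ is increasing, $\cos x\ge2^{-8x^2/\pi^2}$ on $[0,\pi/4]$.
Therefore $\cos^k\frac{\pi}{k+2}\ge2^{-8k/(k+2)^2}\ge\frac12$.
\end{proof}

\subsection{The dominant pole}

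The next proposition is false for $k\le2$, and is the source of the change in
behaviour.

\begin{proposition}\label{prop:super}
For $k\ge3$, the radius of convergence of $C_k$ is less than $z_0$.
\end{proposition}

\begin{proof}
Suppose not. By Proposition~\ref{prop:formula}, the nonnegative matrix $Y(W-I)$ has
spectral radius less than $1$ on $(0,z_0)$, so its diagonal entries are less than
$1$. Since $Y$ is positive and increasing, $W$ stays bounded as $z\uparrow z_0$.
Thus at $z=z_0$, where we work from now on, $W$ is finite and $Y(W-I)$ has spectral
radius at most $1$.

Put $\psi=(W-I)\xi$. We shall prove
\begin{equation}\label{eq:goal}
\psi_1+\psi_2>\xi_1+\xi_2,\qquad \psi_r\ge\xi_r\quad(r\ge3).
\end{equation}
The first two columns of $M$ agree, as do those of $E$, and hence those of $Y$. So
\eqref{eq:goal} makes every entry of $Y\psi=Y(W-I)\xi$ exceed the corresponding
entry of $Y\xi=\xi$. The spectral radius then exceeds $1$, a contradiction.

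For a function $f$ on labels, put $\T f(L,r)=\sum_{g\in\G(L,r)}f(\langle g\rangle)$.
Regard $\xi$ as the function $(L,r)\mapsto\xi_r$, so that
$\psi_r=\sum_{m\ge1}z_0^m\T^m\xi(r,r)$. Call a label \emph{proper} if $L>r$ or
$r=k$; every child is proper. Suppose $\phi\ge0$ is a bounded function on proper
labels that satisfies
\begin{equation}\label{eq:sub}
\phi\le\xi+z_0\T\phi .
\end{equation}
Then
\begin{equation}\label{eq:psi}
\psi_r\ge z_0\T\phi(r,r).
\end{equation}
To see this, iterate \eqref{eq:sub}. The remainder $z_0^m\T^m\phi(r,r)$ tends to
$0$ because $W$ is finite. It remains to choose $\phi$.

\emph{Case $k=3$.} Here $z_0=1/(5+\sqrt{33})>0.093$, and
$\xi_1=(\sqrt{33}-3)/4$ lies between $0.686$ and $0.687$. With exponents for
multiplicities, the rule \eqref{eq:rule} reads
\begin{align*}
(3,3)&\to(3,3),\ (3,2),\ (4,2),\ (2,1)^2,\\
(L,2)&\to(3,3),\ (3,2),\dots,(L+2,2),\ (2,1)^L,\\
(L,1)&\to(3,3),\ (3,2),\dots,(L+2,2),\ (2,1)^L,(3,1)^{L-1},\dots,(L+1,1).
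\end{align*}
Define $\phi$ by the following table. Its last row is a lower bound for $\T\phi$.
\[
\begin{array}{c|ccccc}
\text{label}&(3,3)&(3,2)&(L,2),\ L\ge4&(2,1)&(L,1),\ L\ge3\\\hline
\phi&2.05&2.55&3&2.05&3.05\\
\T\phi\ge&11.7&16.75&21.8&14.75&25.9
\end{array}
\]
Each column satisfies \eqref{eq:sub}. Also $\T\phi(1,1)=6.65$ and
$\T\phi(2,2)=11.7$. By \eqref{eq:psi}, $\psi_1+\psi_2>1.70$ and $\psi_3>1.08$,
which proves \eqref{eq:goal}.

\emph{Case $k\ge4$.} For $q\le r<k$, let $b_{rq}$ count the subdiagonal paths from
$(q,1)$ to $(r,r)$. Then $b_{rq}\ge1$, and $b_{rq}\ge r-1$ if $q<r$. Put
$\xi_{k+1}=1$, $x_k=0$, and
\[
x_r=z_0\sum_{q\le r}b_{rq}(\xi_q+\xi_{q+1})\quad(r<k),\qquad
\phi(L,r)=\phi_r=\xi_r+\xi_{r+1}+x_r .
\]
The vector $\delta=\phi-2\xi$ is nonnegative by \eqref{eq:xi}. We claim that
\begin{equation}\label{eq:claim}
(M\delta)_1+(M\delta)_2>4 .
\end{equation}

Assume this for the moment. The columns of $M$ increase, so $(M\delta)_r>2$ for
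$r\ge2$. Since $M\xi=\lambda\xi-\one$, we have
$z_0M\phi=\xi+z_0(M\delta-2\cdot\one)$. Hence
\begin{equation}\label{eq:Mphi}
z_0\bigl((M\phi)_1+(M\phi)_2\bigr)>\xi_1+\xi_2,\qquad z_0(M\phi)_r>\xi_r\quad(r\ge2).
\end{equation}
This gives \eqref{eq:sub} at $(k,k)$. If $L>r$, then $\G(L,r)$ contains
$\G(r+1,r+1)$. It also contains, for each $q\le r$, a further $b_{rq}$ sequences
with $q$ zeros and $g_{r+1}=\dots=g_k=r+1$. Therefore
\[
z_0\T\phi(L,r)\ge z_0(M\phi)_{r+1}+x_r\ge\xi_{r+1}+x_r,
\]
and \eqref{eq:sub} holds. Now \eqref{eq:psi} says $\psi\ge z_0M\phi$, so
\eqref{eq:goal} follows from \eqref{eq:Mphi}.

To prove \eqref{eq:claim}, put $\omega_q=M_{1q}+M_{2q}=k+2-\max(q,2)$, and
\[
p=\xi_1+\dots+\xi_{k-2},\qquad \Sigma=\xi_3+\dots+\xi_{k-2},
\]
with $\Sigma=0$ when $k=4$. Summation by parts gives
$\sum_q\omega_q(\xi_{q+1}-\xi_q)=4+\Sigma-k\xi_1$. The first row of $M+E$ gives
$\lambda\xi_1=p+3$. So \eqref{eq:claim} is equivalent to
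\[
D:=\lambda\Sigma+\lambda\sum_q\omega_qx_q-k(p+3)>0 .
\]
Let $t=\frac12\sum_{q\le k-2}(\xi_q+\xi_{q+1})=p+\frac12(1-\xi_1)$. Then
\[
\lambda x_{k-1}\ge1+(k-2)t,\qquad\lambda x_{k-2}\ge t,\qquad
\lambda x_1=\tfrac12(\xi_1+\xi_2),
\]
and these three terms have weights $3$, $4$ and $k$. Using $p\ge\xi_1+\frac12$ in
the second line,
\begin{align*}
D&\ge\lambda\Sigma+(2k-2)p-(k-1)\xi_1+\tfrac k2\xi_2+2-\tfrac{3k}2\\
&\ge\lambda\Sigma+(k-1)\xi_1+\tfrac k2\xi_2+1-\tfrac k2 .
\end{align*}
For $k=4$ this is positive because $\xi_2\ge\frac12$. For $k\ge5$ it is positive
because $\lambda\Sigma\ge\lambda/2\ge2^{k-2}$, by \eqref{eq:xi} and
Lemma~\ref{lem:lambda}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asy}]
By Theorem~\ref{thm:main}, Proposition~\ref{prop:W} and Lemmas~\ref{lem:crit}
and~\ref{lem:lambda}, $C_k$ is meromorphic in $|z|<z_0$. Its radius of convergence
$z_*$ is less than $z_0$, so Pringsheim's theorem makes $z_*$ a pole.

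We now use the supercritical sequence argument \cite[\S V.2]{FS}. A direct sum of
words is a $321$-avoiding canon permutation exactly when each summand is one. Hence
$C_k=1/(1-J)$, where $J=z+\cdots$ counts the sum-indecomposable words. The pole
forces $J(z_*)=1$. The function $J=1-1/C_k$ is meromorphic in $|z|<z_0$ and bounded
in $|z|<z_*$, so it is analytic on $|z|\le z_*$. Its coefficients are nonnegative
and $[z]J=1$. Thus $z_*$ is the only solution of $J(z)=1$ in this closed disc, and
$J'(z_*)>0$. So $z_*$ is a simple pole, and the only singularity of its modulus.
This gives the estimate, with $\mu_k=1/z_*>2\lambda$ and
$\gamma_k=1/(z_*J'(z_*))$.

As at the start of the last proof, $W(z_*)$ is finite and the spectral radius of
$Y(W-I)$ at $z_*$ is at most $1$. It equals $1$ because $C_k(z_*)$ diverges. It is
strictly increasing in $z$, which gives uniqueness.
\end{proof}

\subsection{Large multiplicity}

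The constant $\pi$ comes from the operator
\[
\K f(\ell)=\frac12\int_{1-\ell}^1f(y)\,dy\qquad(0\le\ell\le1).
\]
The function $\varphi(\ell)=\sin(\pi\ell/2)$ satisfies $\K\varphi=\varphi/\pi$. Let
$\chi$ be the indicator function of $\Delta=[\frac12,\frac34]$. Then
$\K1=\ell/2\le\varphi$ and $\K^2\chi\ge\ell/32\ge\varphi/(16\pi)$. Hence, for an
absolute constant $a_0>0$,
\begin{equation}\label{eq:K}
\K^m1\le\pi^{1-m}\quad(m\ge0),\qquad
\K^m\chi\ge a_0\pi^{-m}\ \text{ on }\Delta\quad(m\ge2).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:pi}]
Give each step $(L,r)\to(L',q)$ of \eqref{eq:rule} the weight $2^{L'-L}/(k2^k)$.
Let $\PP$ be the resulting operator on bounded functions of labels, with the
supremum norm. For $q<k$, the weight of the step $g$ is
\[
\frac1k\prod_{t=q+1}^k2^{-(g_{t+1}-g_t)-1},\qquad\text{where } g_{k+1}=L .
\]
This is the probability of $g$ in the following experiment. Choose $q$ uniformly
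from $\{1,\dots,k\}$ and set $g_1=\dots=g_q=0$. Choose the differences
$g_{t+1}-g_t$, $q<t\le k$, independently, each equal to $i\ge0$ with probability
$2^{-i-1}$. Call the outcome \emph{valid} if $q<k$, $g_{q+1}\ge1$, and $g_t<t$ for
$t\le r$. The step with $q=k$ has weight at most $1/k$. So $\|\PP\|\le1$, and
$\PP^m1$ exceeds the probability of $m$ successive valid outcomes by at most $m/k$.

Fix $m$, start from a label with first coordinate $L_0$, and run the experiment $m$
times regardless of validity. Let $(L_i,q_i)$ be the successive values of
$(q+g_{q+1},q)$. The differences have mean $1$ and variance $2$. By Kolmogorov's
inequality, in each run
\begin{equation}\label{eq:lln}
\frac1k\max_{t>q}\bigl|g_t-(L-k+t)\bigr|\longrightarrow0
\quad\text{in probability as }k\to\infty,
\end{equation}
uniformly in $L$. Hence, if $L_0/k\to\ell_0<\infty$, then $(L_i/k,q_i/k)_{1\le i\le m}$
converges in law to $(\ell_i,\rho_i)_{1\le i\le m}$. Here the $\rho_i$ are
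independent and uniform on $[0,1]$, and $\ell_i=\ell_{i-1}+2\rho_i-1$.

\emph{Lower bound.} Let $\ell_0\in\Delta$ and $m\ge2$. Consider the open event that
$\ell_m$ is interior to $\Delta$ and that $1-\ell_{i-1}<\ell_i<1$ for
$1\le i\le m$. Its probability is $\K^m\chi(\ell_0)$. On this event
$\ell_i>\rho_i$ and $\ell_{i-1}<1$. By \eqref{eq:lln}, these strict inequalities
give $g_{q+1}\ge1$ and $g_t<t$ for all $t$, apart from a probability tending to
$0$. So \eqref{eq:K} and compactness of $\Delta$ show the following for all large
$k$. From every label with $L/k\in\Delta$, the $m$-step paths to such labels have
total weight at least $\frac12a_0\pi^{-m}$.

Concatenate these paths, starting at $(r,r)$ with $r=\lceil k/2\rceil$. This label
has at least $2^{-k}\bigl(\frac12a_0(k2^k/\pi)^m\bigr)^i$ descendants at depth
$im$. Since $W$ converges wherever $C_k$ does,
$\mu_k\ge(a_0/2)^{1/m}k2^k/\pi$ for all large $k$. As $m$ is arbitrary,
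$\liminf_k\mu_k/(k2^k)\ge1/\pi$.

\emph{Upper bound.} Validity forces $L_i>q_i$. For $i\ge2$ it also forces
$q_i\ge q_{i-1}$ or $L_i\le2q_i$. In the limit these become the closed conditions
\[
\ell_i\ge0,\quad\ell_{i-1}+\ell_i\ge1\quad(i\ge1),\qquad\qquad
\rho_i\ge\rho_{i-1}\ \text{ or }\ \ell_{i-1}\le1\quad(i\ge2).
\]
Under them, if $\ell_{i-1}\le1<\ell_i$, then $\rho_i>\frac12$ and the sequence
$\ell$ keeps increasing from then on. So $\{0\le i\le m:\ell_i\le1\}$ is either
empty or an interval $[a,b]$. In the first case $\rho_1\le\dots\le\rho_m$. In the
second, $\rho_1\le\dots\le\rho_a$ and $\rho_{b+1}\le\dots\le\rho_m$, and the steps
$a+1,\dots,b$ have conditional probability at most $\K^{b-a}1(\ell_a)$. By
\eqref{eq:K}, the total probability is at most
\[
\frac1{m!}+\sum_{0\le a\le b\le m}\frac{\pi^{1-(b-a)}}{a!\,(m-b)!}\le a_1\pi^{-m},
\qquad a_1=e^\pi+\pi e^{2\pi}.
\]
If instead $L_0/k\to\infty$, then with probability tending to $1$ all $L_i$ exceed
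$2k$, and the bound $1/m!$ applies. Passing to subsequences, we conclude that
$\limsup_k\|\PP^m\|\le a_1\pi^{-m}$ for every $m$.

Fix $0<\theta<\pi$ and put $x=\theta/(k2^k)$. Choosing $m$ with
$a_1(\theta/\pi)^m<\frac12$ shows that $\sum_i\theta^i\|\PP^i\|=O(1)$ as
$k\to\infty$. On $k\times k$ matrices use the operator norm
$\|A\|=\max_r\sum_q|A_{rq}|2^{q-r}$. Every label $(L,q)$ has $q\le L$, so
$\|W(x)\|\le\sum_i\theta^i\|\PP^i\|=O(1)$. Also $\|E\|\le2^k$, and \eqref{eq:ME}
gives
\[
\|M\|\le\max_r\sum_{j\ge0}\binom{r-1+j}{j}2^{k-j-r}=2^k .
\]
By \eqref{eq:Y}, $\|Y(x)\|$ is at most the least positive solution of
$y=(\theta/k)(1+y)^2$, which is $O(1/k)$. Thus $\|Y(x)(W(x)-I)\|<1$ for large $k$,
and $C_k(x)$ converges by Proposition~\ref{prop:formula}. Hence
$\limsup_k\mu_k/(k2^k)\le1/\theta$. Let $\theta\uparrow\pi$.
\end{proof}

\section{Verification}\label{sec:verif}

No machine computation is used in this paper. Besides Corollary~\ref{cor:two}, the
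formula passes the following hand checks.

\begin{enumerate}
\item For $k=1$ we have $W=1/(1-z)$ and $Y=V-1$. Theorem~\ref{thm:main} gives
$C_1=1/(1-zV)=V$, the Catalan series.
\item The coefficient of $z^3$ in Theorem~\ref{thm:main} is $Q_k+2B_k+2\Cat(k)$,
where $Q_k=[z^2]\ee W\one$ and $B_k=\ee M^2\one$. This is Shankar's formula
\cite{Sh}. The rule \eqref{eq:rule} gives $(Q_3,B_3)=(33,21)$ and
$(Q_4,B_4)=(234,121)$, in agreement with his table.
\item The coefficients of $C_3$ up to $z^5$ were obtained twice: from the matrix
formula, and by summing the contributions of the individual $321$-avoiding
underlying permutations.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AL} K. Archer and R. P. Laudone, \emph{Pattern avoidance in non-crossing
and non-nesting permutations}, arXiv:2502.13309.

\bibitem{BBDFGG} C. Banderier, M. Bousquet-M\'elou, A. Denise, P. Flajolet, D.
Gardy and D. Gouyou-Beauchamps, \emph{Generating functions for generating trees},
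Discrete Math. 246 (2002), 29--55.

\bibitem{Ch} G. Chapuy, \emph{The asymptotic number of $12..d$-avoiding words with
$r$ occurrences of each letter $1,2,\dots,n$}, arXiv:1412.6070.

\bibitem{Co} E. Cowan, \emph{Nonnesting permutations avoiding 123},
arXiv:2608.21680.

\bibitem{E} S. Elizalde, \emph{Descents on nonnesting multipermutations}, European
J. Combin. 121 (2024).

\bibitem{EL} S. Elizalde and A. Luo, \emph{Pattern avoidance in nonnesting
permutations}, Discrete Math. Theor. Comput. Sci. 27:1 (2025), \#13.

\bibitem{FS} P. Flajolet and R. Sedgewick, \emph{Analytic Combinatorics}, Cambridge
University Press, 2009.

\bibitem{Gu} C.-H. Guo, \emph{Nonsymmetric algebraic Riccati equations and
Wiener--Hopf factorization for $M$-matrices}, SIAM J. Matrix Anal. Appl. 23 (2001),
225--242.

\bibitem{La} R. Laudone, \emph{Pattern avoidance in canon permutations},
arXiv:2608.21351.

\bibitem{PV} L.-F. Pr\'eville-Ratelle and X. Viennot, \emph{The enumeration of
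generalized Tamari intervals}, Trans. Amer. Math. Soc. 369 (2017), 5219--5239.

\bibitem{Sh} U. Shankar, \emph{Avoiding patterns with three distinct letters in
canon permutations}, arXiv:2608.30002.

\bibitem{SZ} N. Shar and D. Zeilberger, \emph{The (ordinary) generating functions
enumerating 123-avoiding words with $r$ occurrences of each of $1,2,\dots,n$ are
always algebraic}, arXiv:1411.5052.

\bibitem{St} R. P. Stanley, \emph{Enumerative Combinatorics}, vol.~2, Cambridge
University Press, 1999.

\end{thebibliography}

\end{document}
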